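\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\m}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\ones}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\uu}{\mathrm u}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\EE}{\mathbb E}
\newcommand{\sh}{\mathsf S}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\offdiag}{offdiag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Componentwise forward stability of doubling algorithms for fluid queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
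\maketitle

\begin{abstract}
The long-run behaviour of a Markov-modulated fluid queue is governed by the minimal nonnegative solution $\Psi$ of an M-matrix algebraic Riccati equation. Nguyen and Poloni showed how to compute $\Psi$ by doubling without cancellation, and proved a first-order componentwise error bound. Their bound depends on the speed of convergence. It blows up near null recurrence, even when $\Psi$ is perfectly conditioned.

We prove that the same algorithm is componentwise forward stable. For $n$ phases, $k$ steps and machine precision $\uu$, the relative rounding error in every entry is $O(n^{15}k^2\kappa\uu)$, where $\kappa$ is the componentwise condition number of $\Psi$ with respect to the transition and fluid rates. The result (i) is optimal up to a polynomial in $n$ and $k$; (ii) covers positive recurrent, null recurrent and transient queues; (iii) has no second-order remainder; and (iv) comes with a bound on the number of steps needed in floating-point arithmetic.
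\end{abstract}

\section{Introduction}

A Markov-modulated fluid queue is a buffer whose content changes at a rate $c_i$ while a Markov chain with generator $T$ is in phase $i$. Its stationary distribution is built from the matrix $\Psi$ of first return probabilities, which solves a nonsymmetric algebraic Riccati equation. The standard dense solvers for this equation are the doubling algorithms SDA \cite{glx} and ADDA \cite{wwl}. Entries of $\Psi$ may be probabilities of rare events, so one wants each of them with a small relative error.

Xue, Xu and Li \cite{xxl} developed a componentwise perturbation theory for the equation, and proposed to perform the inversions in doubling by the GTH-like algorithm \cite{axy}. Nguyen and Poloni \cite{np} found the triplet representations that this requires. For a positive recurrent queue, they proved \cite[Theorem~4.4]{np} that the computed iterate $\tilde G_k$ satisfies
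\begin{equation}\label{old}
|\tilde G_k-G_k|\le\Bigl(\Bigl(k+O(n^3)+O(n^4)\frac{\tilde K_0}{1-\delta}\Bigr)\uu+O(\uu^2)\Bigr)\Psi .
\end{equation}
Here $\delta<1$ and $\tilde K_0$ are the constants in the convergence estimate $\Psi-G_k\le\tilde K_0\delta^{2^k}\Psi$. Xue and Li \cite{xl} extended the algorithm to general M-matrix Riccati equations. Related algorithms and software appear in \cite{addis,toolbox,lxl,npcr}.

The factor $\tilde K_0/(1-\delta)$ measures how fast the iteration converges, and it can be arbitrarily large when $\Psi$ is insensitive to the data. Indeed, $\delta\to1$ at null recurrence, whereas Guo and Higham \cite{gh} showed that there $\Psi$ changes only by $O(\varepsilon)$ in norm under perturbations of size $\varepsilon$ that keep the M-matrix singular. The bounds of \cite{xxl} do not close this gap, since they allow the diagonal of $T$ to be perturbed independently.

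We show that $\tilde K_0/(1-\delta)$ can be replaced by the condition number of the problem itself, at the price of a larger polynomial in $n$ and $k$. To our knowledge, this is the first proof that doubling is componentwise forward stable. The proof starts from the interpretation of doubling as censoring \cite{bnp,np}. We first show that rounding errors act like a perturbation of the model that depends on the level. We then show that such perturbations are at most polynomially worse than perturbations of the data.

Sections~\ref{sec:queue} and~\ref{sec:sda} describe the problem and the algorithm. Section~\ref{sec:acc} states the main theorem, and Section~\ref{sec:ex} gives two examples. The proof occupies the two appendices. Inequalities between matrices are componentwise, $\|\cdot\|$ is the $\infty$-norm, and $c$ denotes an absolute constant that may change from line to line.

\section{Fluid queues and their conditioning}\label{sec:queue}

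Let $T$ be an irreducible generator on $\cS=\cS_+\cup\cS_-$, with $|\cS|=n$ and $\cS_\pm\neq\emptyset$. Let $C=\diag(c_i)$, with $\pm c_i>0$ on $\cS_\pm$. Put $A=|C|^{-1}T$. Then $\Psi=\Psi(A)$ is the minimal nonnegative solution of
\begin{equation}\label{nare}
A_{+-}+A_{++}\Psi+\Psi A_{--}+\Psi A_{-+}\Psi=0 .
\end{equation}
Let $\xi$ be the stationary probability vector of $A$, and let $\mu=\log(\xi_+\ones/\xi_-\ones)$. The queue is positive recurrent, null recurrent or transient according as $\mu<0$, $\mu=0$ or $\mu>0$. Define
\[
K=A_{++}+\Psi A_{-+},\qquad U=A_{--}+A_{-+}\Psi,\qquad Z=\m{I&\Psi},\qquad Y=\m{\Psi\\ I}.
\]
If $\mu<0$, then $\Psi$ is stochastic, $U$ is an irreducible generator, and $-K$ is a nonsingular M-matrix with $\xi_+K\le0$ \cite{np}. In this case $\Psi$ is analytic in $A$, and its derivative in a direction $\dot A$ with $\dot A\ones=0$ solves \cite[Theorem~2.1]{dl}
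\begin{equation}\label{sylv}
K\dot\Psi+\dot\Psi U=-Z\dot AY .
\end{equation}
By time reversal (Appendix~\ref{app:A}), $\Psi$ is also analytic where $\mu>0$.

For matrices with the same sign pattern, let $d(X,X')=\max|\log(X_{ab}/X'_{ab})|$, taken over the nonzero entries. For generators we use the off-diagonal entries only. When $\mu\ne0$, the \emph{componentwise condition number} is
\[
\kappa_0(A)=\max\bigl\{1,\ |\dot\Psi_{ij}|/\Psi_{ij}\;:\;i\in\cS_+,\ j\in\cS_-,\ \dot A\ones=0,\ |\offdiag\dot A|\le\offdiag A\bigr\}.
\]
Using $\offdiag T$ and $C$ as the data changes it by a factor of at most $2$. At $\mu=0$ the map $\Psi$ has a kink. So for $\rho>0$ we let $\kappa_\rho$ be the least number $\ge1$ such that
\[
d(\Psi(A'),\Psi(A''))\le\kappa_\rho\,d(A',A'')\quad\text{whenever } d(A',A)\le\rho,\ d(A'',A)\le\rho .
\]
It tends to $\kappa_0$ as $\rho\to0$ if $\mu\neq0$, and it is finite also if $\mu=0$ (Remark~\ref{finite}).

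\section{Doubling algorithms}\label{sec:sda}

Choose machine numbers $\alpha,\beta$ with
\begin{equation}\label{ab}
0<\alpha\le\tfrac12\min_{j\in\cS_-}|A_{jj}|^{-1},\qquad 0<\beta\le\tfrac12\min_{i\in\cS_+}|A_{ii}|^{-1}.
\end{equation}
Put $s=\alpha+\beta$, $D=\diag(\alpha I,\beta I)$ and $D'=sI-D$. The initial value is
\begin{equation}\label{P0}
\begin{aligned}
P_0=P_0(A)&=(I-AD)^{-1}(I+AD')=(I+D'A)(I-DA)^{-1}\\
&=I+s(I-AD)^{-1}A .
\end{aligned}
\end{equation}
It is positive and stochastic, and $\xi P_0=\xi$. We write
\[
p=\min_{a,b}(P_0)_{ab}\le1/n,\qquad \ell=\log(1/p).
\]
The iteration is $P_{k+1}=\cF(P_k)$, where
\[
\cF\m{E&G\\H&F}=\m{E(I-GH)^{-1}E& G+E(I-GH)^{-1}GF\\ H+F(I-HG)^{-1}HE&F(I-HG)^{-1}F}.
\]
The blocks $G_k$ increase to $\Psi$ \cite{wwl}. In particular, $\Psi\ge p$ and $\xi\ge p$.

We analyse the implementation in \cite[Algorithm~2]{np}. Every linear system is solved by the GTH-like algorithm from a \emph{triplet}, that is, from the off-diagonal entries and the row sums of the matrix. The row sums of $I-GH$ are computed as $E\ones+GF\ones$, and those of $I-HG$ as $F\ones+HE\ones$. The initial value is computed as $D^{-1}(|C|D^{-1}-T)^{-1}(|C|+TD')$, with row sums $|C|D^{-1}\ones$; this form is valid also for $\alpha\ne\beta$. We use the standard model of floating-point arithmetic, without underflow or overflow. Computed iterates carry a tilde.

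\section{Numerical accuracy}\label{sec:acc}

\begin{thm}\label{main}
There are absolute constants $c_0,c_1,c_2$ with the following property. Let $T$ be irreducible, let $\alpha,\beta$ satisfy \eqref{ab}, and let $k\ge1$. Put $\rho=c_0n^5k^2\uu$, and
\[
\kappa=\kappa_0\ \text{ if } |\mu|>\rho,\qquad \kappa=\kappa_\rho\ \text{ otherwise}.
\]
Suppose that $c_1n^{21}\ell^4k^2\kappa\uu\le1$. Then
\begin{equation}\label{new}
|\tilde G_k-\Psi|\le\bigl(c_1n^{15}k^2\kappa\uu+\omega_k\bigr)\Psi,
\end{equation}
where the truncation term satisfies
\begin{equation}\label{trunc}
\omega_k:=c_1p^{-2}\min(\|\tilde E_k\|,\|\tilde F_k\|)\le\exp\bigl(c_2n\ell-k/(10n^2)\bigr).
\end{equation}
\end{thm}

The term $\omega_k$ is read off the computed iterates, so it gives a rigorous stopping test. By \eqref{trunc}, $\omega_k\le\uu$ for $k=\lceil10n^2(c_2n\ell+\log(1/\uu))\rceil$, whatever the drift. Exchanging $\cS_+$ and $\cS_-$ gives the same theorem for $\tilde H_k$ and the solution of the dual equation.

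A relative change of size $\uu$ in the data can already change an entry of $\Psi$ by about $\kappa_0\uu$. Hence the dependence on $\kappa$ in \eqref{new} cannot be improved. The perturbation bounds in \cite[Lemma~B.4 and Theorem~B.7]{np} give $\kappa_0=O(n^2(1+\tilde K_0/(1-\delta)))$. There is no reverse inequality, as Example~1 shows.

\begin{rem}
We have not optimized the powers of $n$ and $k$. They are larger than in \eqref{old}, and too large to certify digits in double precision. For $\mu<-\rho$, the proof also gives \eqref{new} with $n^4\bar\kappa$ in place of $n^{15}\kappa$, where $\bar\kappa$ is defined in \eqref{kbar}. The theorem concerns $\Psi$ only, and not the later evaluation of the stationary density.
\end{rem}

\section{Examples}\label{sec:ex}

\noindent\textbf{Example 1 (null recurrence).} Let $T=\left[\begin{smallmatrix}-a&a\\1&-1\end{smallmatrix}\right]$ and $C=\diag(1,-1)$. Then $\Psi=\min(1,a)$, so $\kappa_\rho\le2$. For $a>1$ we have $1-\delta\le s(a-1)$, so \eqref{old} is unbounded as $a\downarrow1$. It does not apply for $a\le1$. With $\alpha=\beta=1/4$, Theorem~\ref{main} gives a relative error $O(\uu\log^2(1/\uu))$ uniformly for $1/2\le a\le2$.

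\medskip
\noindent\textbf{Example 2 (the factor $\kappa$ is needed).} Let $0<\sigma<1/4$ and
\[
T=\m{-a-\sigma&a&\sigma\\1&-1&0\\ \sigma&0&-\sigma},\qquad C=\diag(1,-1,-1).
\]
Then $\mu=-\log(1+a)$, and $z=\Psi_{13}$ solves $(1-\sigma)z^2+(a+2\sigma-1)z=\sigma$. At $a=1-2\sigma$ this gives
\[
\frac{\partial\log z}{\partial\log a}=-\frac{1-2\sigma}{2\sqrt{\sigma(1-\sigma)}} .
\]
So $\kappa_0$ is unbounded even far from null recurrence. Unlike linear systems given by triplets, this problem has no error bound that depends only on $n$, $k$ and $\uu$.

\appendix

\section{Doubling and censoring}\label{app:A}

We use repeatedly a known consequence of the all minors matrix tree theorem \cite{chaiken}; see also \cite{axy,oc}.

\begin{lem}\label{forest}
Change $N$ rows of the triplet of a nonsingular M-matrix by at most $\varepsilon$ in the distance $d$. Then the inverse changes by at most $2N\varepsilon$. If $N$ rows of a finite Markov chain change by at most $\varepsilon$, the same bound holds for its absorption probabilities and expected numbers of visits (absorbing case), and for its stationary vector (irreducible case).
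\end{lem}

Indeed, each of these quantities is a ratio of polynomials with nonnegative coefficients, whose monomials contain at most one variable from each row. Applying the lemma to the second formula in \eqref{P0} gives, when both generators satisfy \eqref{ab},
\begin{equation}\label{P0lip}
d(P_0(A),P_0(A'))\le(2n+1)\,d(A,A').
\end{equation}

\paragraph{Layers.} Consider chains on states $(x,a)$, with level $x\in\{0,1,\dots\}$ and phase $a\in\cS$. \emph{Layer $x$} has \emph{entries} $(x,\cS_+)\cup(x+1,\cS_-)$ and \emph{exits} $(x+1,\cS_+)\cup(x,\cS_-)$. The chain moves from an entry to an exit according to a positive stochastic $n\times n$ matrix, the \emph{layer matrix}. For a function $f$ on the states, $f^\inn(x)$ and $f^\out(x)$ are its vectors of values at the entries and exits of layer $x$.

A \emph{slab} of width $w$ consists of the layers $0,\dots,w-1$, with $(0,\cS_-)$ and $(w,\cS_+)$ absorbing. It is \emph{closed with $X$} if instead $(w,i)$ jumps to $(w,j)$ with probability $X_{ij}$. Its \emph{reflection matrix} contains the absorption probabilities from $(0,\cS_+)$ to $(0,\cS_-)$.

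One layer with matrix $P=\left[\begin{smallmatrix}E&G\\H&F\end{smallmatrix}\right]$, closed with $X$, has reflection matrix
\[
\Phi_P(X)=G+E(I-XH)^{-1}XF .
\]
Censoring the middle level of two such layers gives one layer with matrix $\cF(P)$. Put $\Psi(P)=\lim_m\Phi_P^m(0)$, so that $\Psi(P_0)=\Psi$. Define $\xi(P)$ and $\mu(P)$ as for generators. Then $\xi(\cF(P))=\xi(P)$ \cite[Appendix~A]{np}. The mean level increment is $\xi_+E\ones-\xi_-F\ones=\xi_+\ones-\xi_-\ones$. By the drift criterion for quasi-birth-death processes \cite{lr}, $\Psi(P)$ is therefore stochastic if $\mu(P)\le0$.

\paragraph{Time reversal.} Let $M$ be an irreducible generator or a positive stochastic matrix, and $\Xi=\diag\xi(M)$. Put $M^*=\Xi^{-1}M^\top\Xi$, exchanging the roles of $\cS_+$ and $\cS_-$ and of $\alpha$ and $\beta$. Transposing the defining formulas gives
\begin{equation}\label{rev}
\begin{gathered}
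\mu(M^*)=-\mu(M),\qquad \Psi(M^*)=\Xi_-^{-1}\Psi(M)^\top\Xi_+,\\
P_0(A^*)=P_0(A)^*,\qquad \cF(P^*)=\cF(P)^* .
\end{gathered}
\end{equation}
By Lemma~\ref{forest}, reversal increases distances by a factor of at most $4n+1$, and $\kappa_0(A^*)\le9n\kappa_0(A)$. Also $P_0^*\ge p^2$.

\medskip
The next result moves all errors back to the initial layers. Its point is that they add up, with no factor $2^k$.

\begin{prop}\label{back}
Let $P,\bar P_0,\dots,\bar P_k$ be positive stochastic matrices with
\[
d(\bar P_0,P)+\sum_{h<k}d(\bar P_{h+1},\cF(\bar P_h))\le\varepsilon/2 ,
\]
and let $X$ be stochastic. Consider all slabs of width $m2^k$, closed with $X$, whose layer matrices are each within distance $\varepsilon$ of $P$. Every entry of $\Phi_{\bar P_k}^m(X)$ lies between the least and the greatest value of that entry in their reflection matrices.
\end{prop}

\begin{proof}
For positive probability vectors we use Hilbert's metric
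\[
d_H(\nu,\nu')=\max_{a,b}\log\frac{\nu_a\nu'_b}{\nu_b\nu'_a},\qquad d\le d_H\le2d .
\]
Call $f$ \emph{$\varepsilon$-superharmonic for $P$} if $f^\inn_a(x)\ge\nu f^\out(x)$ for every layer $x$, every $a$, and every $\nu$ within $d_H$-distance $\varepsilon$ of row $a$ of $P$.

Fix a payoff $\pm\ee_j$ on $(0,\cS_-)$, and let $f$ be the expected payoff. Among all choices of layer matrices with rows within $d_H$-distance $\varepsilon$ of those of $P$, take one that maximizes the sum of the values of $f$. Then $f$ is $\varepsilon$-superharmonic for $P$. Otherwise, replacing an offending row would increase one value and decrease none.

We claim that the restriction of an $\varepsilon$-superharmonic function to the even levels is $\varepsilon$-superharmonic for $\cF(P)$. Take a pair of layers, an entry $a$ of the pair, and $\nu$ within $d_H$-distance $\varepsilon$ of row $a$ of $\cF(P)$. Define $\phi=\nu_b/\cF(P)_{ab}$ at the exit $b$ of the pair, and extend $\phi$ harmonically. Then $\phi=1$ at $a$, and $\max\phi/\min\phi\le e^\varepsilon$. The Doob transform by $\phi$ moves each row by at most $\varepsilon$ in $d_H$, and its exit law from $a$ is $\nu$. Along it $f$ is a supermartingale, and the claim follows.

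By the triangle inequality, replacing $\cF(\bar P_h)$ by $\bar P_{h+1}$ reduces $\varepsilon$ by at most twice their distance. After $k$ steps, $f$ is still superharmonic for $m$ layers $\bar P_k$ closed with $X$. Hence $\pm\Phi^m_{\bar P_k}(X)\ee_j\le f(0,\cS_+)$.
\end{proof}

To count the steps in a way that survives rounding, we use
\[
\Pi(P)=\prod_i(E\ones)_i\prod_j(\xi_-F)_j\Big/\prod_{i,j}G_{ij},\qquad \xi=\xi(P).
\]

\begin{lem}\label{progress}
For every positive stochastic $P$, $\Pi(\cF(P))\le e^{-1/(10n)}\Pi(P)$.
\end{lem}

\begin{proof}
Mark the blocks of $\cF(P)$ with a hat. We have $\hat G\ge G$, $E\ones=\ones-G\ones$ and $\xi_-F=\xi_--\xi_+G$, so no factor of $\Pi$ increases. By \eqref{rev} we may assume $\mu(P)\le0$. Put $\gamma=1/(10n)$. If the claim fails, then $d(\hat G,G)\le\gamma$ and $d(\hat E\ones,E\ones)\le\gamma$.

Let $E^{(r)},\dots,H^{(r)}$ be the blocks of the exit matrix of $r\ge1$ layers, and $J_r=G^{(r+1)}-G^{(r)}$. The expression $E^{(r)}(I-XH^{(r)})^{-1}XF^{(r)}$ equals $J_r$ for $X=G$, and $J_r+J_{r+1}$ for $X=\hat G$. The row sums of $I-XH^{(r)}$ are $(\ones-X\ones)+XF^{(r)}\ones$. So Lemma~\ref{forest} gives $J_{r+1}\le(e^{(2n+1)\gamma}-1)J_r\le J_r/2$. Since $\Psi(P)$ is stochastic,
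\[
E\ones=(\Psi(P)-G)\ones\le2J_1\ones=2(E\ones-\hat E\ones)\le2\gamma E\ones ,
\]
a contradiction.
\end{proof}

\section{Componentwise stability of doubling}

In Sections~\ref{sec:first}--\ref{sec:finite} we assume $\mu<0$. We write $\kappa=\kappa_0(A)$ and $P=P_0$, with blocks $E,F,G,H$.

\subsection{First-order perturbation bounds}\label{sec:first}

Define the nonnegative matrices
\begin{align*}
R&=(I-\alpha K)^{-1}(I+\beta K),& \hat Z&=(I-\alpha K)^{-1}Z,\\
V&=(I+\alpha U)(I-\beta U)^{-1},& \hat Y&=Y(I-\beta U)^{-1}.
\end{align*}
Equation \eqref{nare} says that $ZA=K\m{I&-\Psi}$ and $AY=\left[\begin{smallmatrix}-\Psi\\I\end{smallmatrix}\right]U$. Therefore
\begin{equation}\label{ids}
\begin{aligned}
\hat Z(I-AD)&=\m{I&R\Psi},& \hat Z(I+AD')&=\m{R&\Psi},\\
(I-DA)\hat Y&=\m{\Psi V\\I},& (I+D'A)\hat Y&=\m{\Psi\\V}.
\end{aligned}
\end{equation}
With \eqref{P0}, this gives $R=E(I-\Psi H)^{-1}$ and $V=(I-H\Psi)^{-1}F$. The matrix $V$ is stochastic and $V\ge p$. Since $\xi_+R\le\xi_+$, we have $\|R^x\|\le1/p$ for all $x\ge0$.

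Consider the \emph{half-line chain}, with infinitely many layers $P$ and absorption in $(0,\cS_-)$. For fixed $i\in\cS_+$ and $j\in\cS_-$,
\[
g(x)=\ee_i^\top R^xZ\qquad\text{and}\qquad h(x)=YV^x\ee_j
\]
contain the expected numbers of visits to level $x$ from $(0,i)$, and the probabilities of absorption in $(0,j)$ from level $x$. The sensitivity to level-dependent perturbations is measured by
\begin{equation}\label{kbar}
\bar\kappa=\max\Bigl\{1,\ \max_{i,j}\frac1{\Psi_{ij}}\sum_{x\ge0}\sum_{a,b}g^\inn_a(x)P_{ab}\,\bigl|h^\out_b(x)-h^\inn_a(x)\bigr|\Bigr\}.
\end{equation}
Expanding the definitions of $R$ and $V$ turns \eqref{sylv} into
\begin{equation}\label{stein}
\dot\Psi-R\dot\Psi V=s\hat Z\dot A\hat Y .
\end{equation}

\begin{lem}\label{power}
If $X\ones=0$ and $|X|\le\Psi$, then $|R^xXV^x|\le2n\Psi$ for all $x\ge0$.
\end{lem}

\begin{proof}
The matrix $R^xXV^x$ is the derivative of $\Phi_P^x(\Psi+tX)$ at $t=0$. Only $|\cS_+|$ rows of the closed slab depend on $t$, so Lemma~\ref{forest} applies.
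\end{proof}

\begin{lem}\label{sector}
Every eigenvalue $z$ of $K$ or $U$ satisfies $|z|\le\frac n2|\re z|$. Every eigenvalue of $R$ or $V$, and every product of two of them, satisfies
\begin{equation}\label{stolz}
|1-\lambda|\le n(1-|\lambda|).
\end{equation}
\end{lem}

\begin{proof}
The matrices $I+2\beta K$ and $I+2\alpha U$ are nonnegative, with spectral radius at most $1$. By the theorem of Dmitriev and Dynkin \cite{dd,ks}, the eigenvalues of such a matrix of order $N\ge3$ satisfy $\re\lambda+|\operatorname{Im}\lambda|\tan(\pi/N)\le1$. For $N\le2$ they are real. This gives the first claim.

Property \eqref{stolz} is preserved under products, as $|1-\lambda\lambda'|\le|1-\lambda|+|\lambda||1-\lambda'|$. For an eigenvalue $z$ of $U$, it holds for $(1-\beta z)^{-1}$ because $|1-\beta z|\ge1+\beta|\re z|$. It holds for $1+\alpha z$ because $|1+2\alpha z|\le1$ implies $|1+\alpha z|^2\le1-\alpha|\re z|$. The argument for $K$ is the same.
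\end{proof}

The next lemma combines a Bernstein--Walsh estimate with a known bound on the Taylor coefficients of rational functions (compare \cite{bd}).

\begin{lem}\label{tv}
Let $y_x=\mathbf a^\top M^x\mathbf b$, where $M$ has order $N$ and its eigenvalues satisfy $|\lambda|<1$ and \eqref{stolz}. Then $\sum_{x\ge0}|y_{x+1}-y_x|\le cnN^2\sup_x|y_x|$.
\end{lem}

\begin{proof}
Assume $\sup|y_x|=1$ and put $y(z)=\sum y_xz^x$. Let $|z_0|=1$, $z_0\ne1$, and $r=1-|1-z_0|/(4(n+1)N)$. The function
\[
y(z)\prod_\lambda\frac{r(1-\lambda z)}{z-r^2\bar\lambda}
\]
is holomorphic for $r\le|z|\le\infty$. On $|z|=r$ its modulus is $|y(z)|\le1/(1-r)$. By the maximum principle,
\[
|y(z_0)|^2\le\frac1{(1-r)^2}\prod_\lambda\Bigl(1+\frac{(1-r^2)(1-r^2|\lambda|^2)}{r^2|1-\lambda z_0|^2}\Bigr).
\]
We have $1-|\lambda|\le|1-\lambda z_0|$, and so $|1-z_0|\le(n+1)|1-\lambda z_0|$ by \eqref{stolz}. Hence each factor is at most $1+3/N$. It follows that $\phi(z)=(1-z)y(z)$ is bounded by $cnN$ on the unit circle.

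The function $\phi$ is rational of degree at most $N$. The Dolzhenko--Spijker lemma \cite{spijker} gives $\int_{|z|=1}|\phi'|\le2\pi N\max_{|z|=1}|\phi|$. Hardy's inequality bounds the sum of the moduli of the nonconstant Taylor coefficients of $\phi$ by half this integral.
\end{proof}

\begin{prop}\label{kbarprop}
We have $\bar\kappa\le cn^8\kappa$.
\end{prop}

\begin{proof}
For a vector $v$ put $(\nabla v)_a=\sum_{b\ne a}A_{ab}|v_b-v_a|$, and let $f=(I-DA)v$. We claim that
\begin{equation}\label{onestep}
\sum_bP_{ab}|f_b-(Pf)_a|\le2s\bigl[(I-AD)^{-1}\nabla v\bigr]_a .
\end{equation}
Write $P=S'S$, with the stochastic factors $S'=I+D'A$ and $S=(I-DA)^{-1}$. Then $v=Sf$ and $Pf=S'v$. The first factor contributes
\[
\sum_bS'_{ab}|v_b-(S'v)_a|\le2(D'\nabla v)_a .
\]
The matrix $S$ gives the final phase of the chain $A$ killed at rate $1/D_{aa}$ in phase $a$. The expected variation of $v$ along this chain is $SD\nabla v$, and $|f-v|\le D\nabla v$. So $\sum_bS_{ab}|f_b-v_a|\le2(SD\nabla v)_a$. The total is $2(D'+PD)\nabla v$, and $D'+PD=s(I-AD)^{-1}$ by \eqref{P0}. This proves \eqref{onestep}.

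For $a\ne b$, let $X_{ab}$ be the derivative of $\Psi$ in the direction $A_{ab}\ee_a(\ee_b-\ee_a)^\top$, and let $y^{ab}_x=(R^xX_{ab}V^x)_{ij}$. Take $v=\hat YV^x\ee_j$. By \eqref{ids}, $f=h^\out(x)$ and $g^\inn(x)=\ee_i^\top R^x\hat Z(I-AD)$. By \eqref{onestep} and \eqref{stein}, the term of index $x$ in the sum \eqref{kbar} is at most
\[
2s\sum_{a\ne b}(R^x\hat Z)_{ia}A_{ab}|v_b-v_a|=2\sum_{a\ne b}|y^{ab}_x-y^{ab}_{x+1}| .
\]
Since $X_{ab}\ones=0$ and $|X_{ab}|\le\kappa\Psi$, Lemma~\ref{power} gives $|y_x^{ab}|\le2n\kappa\Psi_{ij}$. Now apply Lemma~\ref{tv} with $M=R\otimes V^\top$ and $N\le n^2$, and sum over $a,b$.
\end{proof}

\begin{rem}\label{finite}
By \eqref{stein} and \eqref{ids}, $\dot\Psi_{ij}=\sum_xg^\inn(x)\dot Ph^\out(x)$. So \eqref{P0lip} gives $\kappa\le(2n+1)\bar\kappa$. The entries of $V^x\ee_j$ differ by at most $(1-p)^x$, whence $\bar\kappa\le2p^{-3}$. By reversal, $\kappa_0\le cn^2p^{-6}$ whenever $\mu\ne0$, however small $|\mu|$ is. As $\Psi$ is continuous across the hypersurface $\mu=0$ \cite{gh}, $\kappa_\rho$ is always finite.
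\end{rem}

\subsection{Returns and mixing}

To pass from derivatives to finite perturbations, we show that a well-conditioned queue revisits a state only a few times, up to the level at which $V$ mixes.

Put $B=H(I-\Psi H)^{-1}=(I-H\Psi)^{-1}H$. The lower left block of $(I-AD)P=I+AD'$ reads $(I-\beta A_{--})H=A_{-+}(\beta I+\alpha E)$. Substituting $E=R(I-\Psi H)$ and $\beta I+\alpha R=s(I-\alpha K)^{-1}$ gives
\begin{equation}\label{B}
B=s(I-\beta U)^{-1}A_{-+}(I-\alpha K)^{-1}.
\end{equation}
Split the paths of the half-line chain according to their lowest level $x-m$. This shows that the expected numbers of visits from $(x,\cS_-)$ to $(x,\cS_-)$ form the matrix $I+\sum_{m<x}V^mBR^m\Psi$. Put
\[
t(x)=\tr\sum_{m=0}^{x-1}V^mBR^m\Psi .
\]
Thus $t(x)$ is the expected number of returns to $(x,a)$, summed over $a\in\cS_-$. The sum over $a\in\cS_+$ is the same, because the two matrices of visits have the form $(I-H'\Psi)^{-1}$ and $(I-\Psi H')^{-1}$. Since $\|B\|\le1/p$, we have $t(x)\le nx/p^2$.

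For every state, the probability of hitting it from $(0,i)$, times the value of $h$ there, is at most $\Psi_{ij}$. Summing over $(x,\cS_-)$ gives
\begin{equation}\label{cross}
R^x\Psi V^x\le(n+t(x))\Psi .
\end{equation}

\begin{prop}\label{mix}
There is an integer $1\le w\le1+1/p$ such that $t(w-1)\le16n^2\kappa$, and every eigenvalue of $V$ other than the simple eigenvalue $1$ has modulus at most $1-1/(3n^4w)$.
\end{prop}

\begin{proof}
If $|\cS_-|=1$, take $w=1$. Otherwise, for distinct $j,l\in\cS_-$, let $q_{jl}$ and $q_{lj}$ be the rates of the chain $U$ censored to $\{j,l\}$. Put
\[
\theta=\min_{j\ne l}(q_{jl}+q_{lj}),\qquad w=\min\bigl(\lfloor1/(8s\theta)\rfloor+1,\lceil1/p\rceil\bigr),
\]
and write $y=w-1$, $t=t(y)$. Define
\[
\Psi^\circ=s(I-\alpha K)^{-1}\Psi(I-\beta U)^{-1},\qquad \cM=A_{-+}\sum_{m<y}R^m\Psi^\circ V^m .
\]
We need three properties of $\cM$.
\begin{itemize}
\item By \eqref{B}, $\tr\cM=t$.
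\item By \eqref{ab}, $\Psi^\circ\le4sR\Psi V$. Off the diagonal $A_{-+}\Psi\le U$, so there \eqref{cross} gives $\cM\le\gamma U$, with $\gamma=4sy(n+t)$.
\item Let $X$ be the derivative of $\Psi$ in the direction $\diag(0,I)A$. By \eqref{stein}, $X-RXV=\Psi^\circ U$, so $\cM U=A_{-+}(X-R^yXV^y)$. By Lemma~\ref{power}, $|\cM U|\le(2n+1)\kappa U$ off the diagonal.
\end{itemize}

For $\emptyset\ne\mathcal I\subseteq\cS_-$ with complement $\mathcal J$, let $\Delta_{\mathcal I}=\det(-U_{\mathcal{JJ}})$. Let $\phi_{\mathcal I}$ be its logarithmic derivative in the direction $\dot U=\cM U$, which has zero row sums. By the matrix tree theorem, $\Delta_{\mathcal I}$ is a polynomial of degree less than $n$ in $\offdiag U$, with nonnegative coefficients. Hence $|\phi_{\mathcal I}|\le n(2n+1)\kappa$. On the other hand,
\[
\phi_{\mathcal I}=\tr\bigl((\cM U)_{\mathcal{JJ}}U_{\mathcal{JJ}}^{-1}\bigr)=t-\sum_{j\in\mathcal I}\nu^{\mathcal I}_j\cM\ee_j ,
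\]
where the row vector $\nu_j^{\mathcal I}\ge0$ equals $\ee_j^\top$ on $\mathcal I$ and $-U_{j\mathcal J}U_{\mathcal{JJ}}^{-1}$ on $\mathcal J$.

Let $\pi$ be the stationary vector of $U$, and let $\mathcal I=\{j,l\}$ attain $\theta$. Then $\nu_j^{\{j\}}=\pi/\pi_j$ and $\pi=\pi_j\nu_j^{\mathcal I}+\pi_l\nu_l^{\mathcal I}$. Therefore
\[
\phi_{\{j\}}+\phi_{\{l\}}-\phi_{\mathcal I}=t-\frac{\pi_l}{\pi_j}\nu_l^{\mathcal I}\cM\ee_j-\frac{\pi_j}{\pi_l}\nu_j^{\mathcal I}\cM\ee_l .
\]
The vector $\nu_l^{\mathcal I}$ vanishes at $j$, so $\nu_l^{\mathcal I}\cM\ee_j\le\gamma\nu_l^{\mathcal I}U\ee_j=\gamma q_{lj}$. The same holds with $j$ and $l$ exchanged. As $\pi_jq_{jl}=\pi_lq_{lj}$, we obtain
\[
t\le3n(2n+1)\kappa+\gamma\theta\le3n(2n+1)\kappa+(n+t)/2 .
\]
Thus $t\le16n^2\kappa$.

We turn to the eigenvalues. If $w\ge1/p$, the claim follows from $V\ge p$. Otherwise $8s\theta w\ge1$. Taking a Schur complement gives $\Delta_{\{j\}}+\Delta_{\{l\}}=(q_{jl}+q_{lj})\Delta_{\{j,l\}}$ for all $j\neq l$. So the nonzero eigenvalues $z$ of $U$ satisfy
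\[
\sum_z\frac{1}{-z}=\frac{\sum_{j<l}\Delta_{\{j,l\}}}{\sum_j\Delta_{\{j\}}}\le\frac{n^2}{2\theta}.
\]
By Lemma~\ref{sector}, $\re(-1/z)\ge2/(n|z|)$, and hence $s|z|\ge4s\theta/n^3\ge1/(2n^3w)$. The corresponding eigenvalue of $V$ has $|1-\lambda|\ge s|z|/(1+s|z|)\ge1/(3n^3w)$. Now use \eqref{stolz}.
\end{proof}

\subsection{Finite perturbations}\label{sec:finite}

Fix $w$ as in Proposition~\ref{mix}, and let $\tau=p^{c_\tau}$. The absolute constant $c_\tau\ge5$ is chosen in the proof of Theorem~\ref{level}. Constants in the next two lemmas may depend on it.

\begin{lem}\label{logvar}
Let $w'\le w$, and let $0\le f\le1$ satisfy $f^\inn(x)=Pf^\out(x)$ for $0\le x<w'$. Then, for every phase $a$,
\[
\sum_{x<w'}\Bigl|\log\frac{f(x+1,a)+\tau}{f(x,a)+\tau}\Bigr|\le cn^3\ell^3 .
\]
\end{lem}

\begin{proof}
Let $\sh$ be the shift in $x$, $\partial=\sh-1$ and $Q=C^{-1}T$. With $v=(I-DA)^{-1}f^\out(x)$, equation \eqref{P0} gives $f(x)=(I+\beta Q)v$ and $f(x+1)=(I-\alpha Q)v$. So $((I+\beta Q)\sh-(I-\alpha Q))f=0$. The eigenvalues of $Q$ are those of $K$ and $-U$. Taking the determinant, we see that $\phi(x)=f(x,a)$ is annihilated by
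\[
\prod_{\lambda}(\sh-\lambda)\prod_{\lambda'}(1-\lambda'\sh),
\]
where $\lambda$ and $\lambda'$ run over the eigenvalues of $V$ and $R$.

Let $N\ge2n^2$ be an integer. The factors above divide, respectively,
\[
\sh^N\bigl(\partial-(\lambda-1)\lambda^N\sh^{-N}\bigr)\qquad\text{and}\qquad\partial-(1-\lambda')\lambda'^{\,N-1}\sh^N .
\]
By \eqref{stolz}, the two scalar coefficients here have modulus at most $n/N$. So at distance at least $nN$ from $0$ and $w'$, we have $\prod_{r=1}^n(\partial-\gamma_r\sh^{\pm N})\phi=0$ with $|\gamma_r|\le n/N$. Put $\vartheta=2n^2/N\le1$. Expanding the product expresses $\partial^m\phi$, for $m\ge n$, through shifts of $\partial^{m-r}\phi$ by at most $rN$, with total weight at most $(\vartheta/2)^r$, for $1\le r\le n$. By induction on $m$,
\begin{equation}\label{diff}
|\partial^m\phi(x)|\le2^n\vartheta^{m-n}\quad\text{at distance at least $mN$ from $0$ and $w'$},
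\end{equation}
the cases $m\le n$ being trivial.

Choose $m=O(n\ell)$ with $2^{-m}w^n\le\tau/(4w)$. Let $x_0$ be at distance $M\ge100n^2m$ from the nearer end. Take $N=\lfloor M/(2m)\rfloor$, so that $2/w\le\vartheta\le8n^2m/M$, and $M'=\lfloor M/(50n^2)\rfloor$. On $[x_0,x_0+M']$, Newton's forward difference formula and \eqref{diff} approximate $\phi$ by a polynomial of degree less than $m$, with error at most
\[
\binom{M'}m2^n\vartheta^{m-n}\le(8e/50)^mw^n\le\tau/(4w).
\]
The polynomial has at most $m$ monotone pieces. So this interval contributes at most $m\log(4/\tau)+1=O(n\ell^2)$ to the sum. We can cover all such points by $O(n^2\ell)$ intervals. Each of the remaining $O(n^3\ell)$ terms is at most $\log(2/\tau)$.
\end{proof}

\begin{lem}\label{slab}
There is a constant $c$ such that the following holds whenever $\eta:=cn^8\ell^3\kappa\varepsilon\le1/10$. In a slab of width at most $w$, replace each layer matrix $P$ by one within distance $\varepsilon$ of it. Then each absorption probability $f$ changes by at most $\eta(f+\tau)$.
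\end{lem}

\begin{proof}
Let $\tilde\Gamma$ be the largest expected number of visits to a state in the perturbed slab. Without perturbation it is at most
\[
\Gamma:=1+t(w-1)\le\min(17n^2\kappa,\,p^{-5}).
\]
Assume for now that $\tilde\Gamma\le2\Gamma$.

Let $f$ be an absorption probability of the unperturbed slab, as a function of the initial state. We also allow $f$ to be the probability of absorption before hitting a state $o$; in that case we stop the chain at $o$. Then $f^\inn=Pf^\out$ in all layers but at most one, so the conclusion of Lemma~\ref{logvar} holds for $f$.

Run the \emph{perturbed} chain $(x_r,a_r)$ until it stops. Put $f_r=f(x_r,a_r)$ and $\mathcal V=\EE\sum_r|f_{r+1}-f_r|$. Since $f$ is harmonic for the unperturbed chain,
\begin{equation}\label{drift}
\bigl|\EE[f_{r+1}-f_r\mid x_r,a_r]\bigr|\le2\varepsilon\,\EE\bigl[|f_{r+1}-f_r|\bigm| x_r,a_r\bigr].
\end{equation}
So $|\EE f_\sigma-f_0|\le2\varepsilon\mathcal V$ for every stopping time $\sigma$. Put $\Omega=f_0+\tau+2\varepsilon\mathcal V$. Stopping at the first visit shows that, for every state, the expected number of visits times the value of $f+\tau$ is at most $\tilde\Gamma\Omega$.

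We bound $\mathcal V$ by a discrete form of Tanaka's formula. Fix a phase $b$ and put $v_r=f(x_r,b)$. Then
\begin{align*}
(f_{r+1}-v_{r+1})^+-(f_r-v_r)^+\ge{}&1_{\{f_r>v_r\}}(f_{r+1}-f_r)+1_{\{a_r=b\}}(f_{r+1}-f_r)^+\\
&-(f_{r+1}+\tau)\Bigl|\log\frac{v_{r+1}+\tau}{v_r+\tau}\Bigr| .
\end{align*}
The first two terms bound the effect of replacing $f_r$ by $f_{r+1}$; note that $f_r=v_r$ if $a_r=b$. Replacing $v_r$ by $v_{r+1}$ then loses at most $(\min(f_{r+1},v_{r+1})-v_r)^+$, which is bounded by the last term.

Sum over $r$ and take expectations. The left side is at most $\Omega$, and the first term is at least $-2\varepsilon\mathcal V$ by \eqref{drift}. Group the last term by the layer traversed and its $n$ exits. By Lemma~\ref{logvar}, it is at most $cn^4\ell^3\tilde\Gamma\Omega$ in modulus. Summing over $b$ and using $|y|=2y^+-y$ gives
\[
\mathcal V\le cn^5\ell^3\tilde\Gamma\Omega\le cn^7\ell^3\kappa\,(f_0+\tau+2\varepsilon\mathcal V).
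\]
For a suitable constant in $\eta$, this yields $2\varepsilon\mathcal V\le\eta(f_0+\tau)$. So the perturbed probability differs from $f_0$ by at most $\eta(f_0+\tau)$.

It remains to justify $\tilde\Gamma\le2\Gamma$. Apply the last bound to the second kind of $f$, and condition on the first step from $o$. Since $\tau\le1/\Gamma$, the probability of never returning to $o$ is at least $e^{-\varepsilon}(1-2\eta)/\Gamma$. Thus $\tilde\Gamma\le2\Gamma$ implies $\tilde\Gamma\le\frac32\Gamma$. Now move the layer matrices linearly from $P$ to their final values. By continuity, $\tilde\Gamma$ never exceeds $\frac32\Gamma$.
\end{proof}

\begin{thm}\label{level}
There is a constant $c$ such that the following holds whenever $cn^{14}\ell^4\kappa\varepsilon\le1$. Take a slab of any width, closed with $\Psi$, whose layer matrices are each within distance $\varepsilon$ of $P$. Its reflection matrix is within distance $r:=24\bar\kappa\varepsilon$ of $\Psi$.
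\end{thm}

\begin{proof}
Put $W=V-\ones\pi$, where $\pi V=\pi$ and $\pi\ones=1$. Newton interpolation of $z^L$ at the eigenvalues of $W$, together with Proposition~\ref{mix}, gives for $L\ge n$
\[
\|W^L\|\le n(3L)^n\exp\bigl(-(L-n)/(3n^4w)\bigr).
\]
Fix $L=w\lceil cn^5\ell\rceil$ so that $\|W^L\|\le p^2/24$. Then $L\le p^{-c}$.

We show that if a perturbed slab of width $L$ is closed with a stochastic $X$ with $d(X,\Psi)\le r$, then its reflection matrix $X'$ also satisfies $d(X',\Psi)\le r$. The theorem follows by iteration, after padding the slab on top with unperturbed layers.

Let $\tilde g$ count the expected visits from $(0,i)$ in this closed slab. We first prove that, at every state,
\begin{equation}\label{gg}
\tilde g\le2g+p/(nL).
\end{equation}
Censor the chain to the level of that state and the multiples of $w$. This leaves $N\le cn^6\ell$ states. Let $\tilde{\mathcal P}$ be the resulting transition matrix, and $\mathcal P$ that of the unperturbed slab closed with $\Psi$. They have at most $n$ nonzero entries in each row, in the same positions. We have $|\tilde{\mathcal P}-\mathcal P|\le\eta(\mathcal P+\tau)$ by Lemma~\ref{slab}. For the closing rows this follows from $r\le cn^8\kappa\varepsilon$, enlarging the constant in $\eta$ if necessary.

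Move each entry of $\tilde{\mathcal P}$ to the nearest value between $(1-\eta)\mathcal P$ and $(1+\eta)\mathcal P$, and normalize the rows. The result $\mathcal P'$ satisfies $d(\mathcal P',\mathcal P)\le c\eta$ and $\|\tilde{\mathcal P}-\mathcal P'\|\le cn\eta\tau$. Let $\mathcal G,\mathcal G',\tilde{\mathcal G}$ be the three matrices of expected visits. By hypothesis $N\eta$ is small, so Lemma~\ref{forest} gives $\mathcal G'\le2\mathcal G$. Moreover, $\|\mathcal G\|\le N(1+t(L))\le p^{-c}$, with an exponent that does not depend on $c_\tau$. If $c_\tau$ is large enough, the Neumann series gives $\|\tilde{\mathcal G}-\mathcal G'\|\le p/(nL)$. This proves \eqref{gg}.

Let $P^{(x)}$ be the layer matrices. Summing the expected increments of the unperturbed function $h$ along the perturbed chain gives
\[
X'_{ij}-\Psi_{ij}=\sum_{x<L}\tilde g^\inn(x)(P^{(x)}-P)h^\out(x)+\tilde g_+(L)(X-\Psi)W^L\ee_j ,
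\]
where we used $(X-\Psi)\ones=0$. The rows of $P^{(x)}-P$ sum to zero, so in row $a$ we may subtract $h_a^\inn(x)$ from $h^\out(x)$. By \eqref{gg} and \eqref{kbar}, the sum has modulus at most $2\varepsilon(2\bar\kappa\Psi_{ij}+p)\le r\Psi_{ij}/4$. The last term has modulus at most $(3/p)\cdot2r\|W^L\|\le r\Psi_{ij}/4$. Hence $|X'-\Psi|\le r\Psi/2$, and so $d(X',\Psi)\le r$.
\end{proof}

\subsection{Numerical stability}

We now allow any value of $\mu$. The computed iterates are not exactly stochastic. Let $\bar P_h$ be $\tilde P_h$ with its rows normalized.

\begin{lem}\label{round}
If $cn^3\uu\le1$, then $d(\tilde P_h,\bar P_h)\le cn^3(h+1)\uu$ and
\[
\varepsilon_1:=d(\bar P_0,P_0)+\sum_{h<k}d(\bar P_{h+1},\cF(\bar P_h))\le cn^4k^2\uu .
\]
\end{lem}

\begin{proof}
Each of the at most $n$ elimination steps of the GTH-like algorithm is exact up to relative errors $O(n\uu)$ in the pivot, the multipliers and the next triplet. By Lemma~\ref{forest}, a system with a nonnegative right-hand side is thus solved with error $O(n^3\uu)$ in the distance $d$ \cite{axy}. The only subtractions are in the diagonal of $|C|+TD'$, and by \eqref{ab} they cause a relative error $O(n\uu)$. So $d(\tilde P_0,P_0)\le cn^3\uu$.

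Let $\cF^\sharp$ be the doubling map on positive matrices, with the two M-matrices \emph{defined} by the triplets of Section~\ref{sec:sda}. As in \cite[Lemma~B.11]{np}, $d(\tilde P_{h+1},\cF^\sharp(\tilde P_h))\le cn^3\uu$. The map $\cF^\sharp$ agrees with $\cF$ on stochastic matrices, and it is $cn$-Lipschitz by Lemma~\ref{forest}. It also preserves row sums: if $M$ is the first M-matrix, then
\[
G\ones+EM^{-1}(E\ones+GF\ones)=G\ones+E\ones ,
\]
and similarly for the second. This gives the first bound. Hence $d(\bar P_{h+1},\cF(\bar P_h))\le cn^4(h+1)\uu$, and we sum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $c_0$ so that $\rho>8n\varepsilon_1$. Since $\cF$ preserves $\xi$, Lemma~\ref{forest} gives $d(\xi(\bar P_k),\xi)\le2n\varepsilon_1$, and so $|\mu(\bar P_k)-\mu|<\rho/2$.

We first choose a nearby generator $A'$ with a suitable drift. If $|\mu|>\rho$, take $A'=A$. Otherwise, multiply the rows of $A$ in $\cS_-$ by $e^{-\rho/2}$ if $\mu(\bar P_k)\le0$, and the rows in $\cS_+$ if $\mu(\bar P_k)>0$. This shifts $\mu$ by $-\rho/2$ or $\rho/2$, respectively. In all cases $A'$ satisfies \eqref{ab}, and
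\[
\kappa_0(A')\le\kappa,\qquad d(\Psi(A'),\Psi)\le\kappa\rho,\qquad d(P_0(A'),P_0)\le cn\rho .
\]
Moreover, $\mu(A')<0$ if $\mu(\bar P_k)\le0$, and $\mu(A')>0$ otherwise.

Suppose that $\mu(\bar P_k)\le0$. Apply Proposition~\ref{back} with $P=P_0(A')$, $X=\Psi(A')$ and $\varepsilon=cn\rho$. By Theorem~\ref{level} and Proposition~\ref{kbarprop} for $A'$,
\[
d\bigl(\Phi^m_{\bar P_k}(X),\Psi(A')\bigr)\le cn^8\kappa\varepsilon\quad\text{for all } m .
\]
The stochastic matrices $\Phi^m_{\bar P_k}(X)$ dominate $\Phi^m_{\bar P_k}(0)$, whose limit $\Psi(\bar P_k)$ is stochastic. So they converge to $\Psi(\bar P_k)$, which therefore satisfies the same bound.

If $\mu(\bar P_k)>0$, apply this argument to $A'^*$ and the $\bar P_h^*$. We may still take $\varepsilon=cn\rho$, because $\varepsilon_1$ grows by a factor of at most $4n+1$, and $A'^*$ is obtained from $A^*$ by the same row scaling. The condition number is at most $9n\kappa$, and $\ell$ grows by a bounded factor. So the hypothesis of Theorem~\ref{main} implies that of Theorem~\ref{level}. Returning by \eqref{rev} costs a further $O(\rho)$. In both cases,
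\begin{equation}\label{limit}
d(\Psi(\bar P_k),\Psi)\le cn^{15}k^2\kappa\uu .
\end{equation}

Since $\Psi(\bar P_k)$ is substochastic, the entries of $\Psi(\bar P_k)-\bar G_k\ge0$ are at most $\|\bar E_k\|$. By reversal, they are also at most $\|\bar F_k\|/\min\xi(\bar P_k)\le2\|\bar F_k\|/p$. Together with $\Psi\ge p$, \eqref{limit} and Lemma~\ref{round}, this proves \eqref{new}.

Finally, $\log\Pi$ is $cn^2$-Lipschitz by Lemma~\ref{forest}, and $\Pi(P_0)\le p^{-n^2}$. So Lemma~\ref{progress} gives $\Pi(\bar P_k)\le2p^{-n^2}e^{-k/(10n)}$. Hence one of the $n$ numbers $(\bar E_k\ones)_i$ and $(\xi_-(\bar P_k)\bar F_k)_j$ is at most $2p^{-n}e^{-k/(10n^2)}$. An exact step multiplies $E$ on the right, and $F$ on the left, by a nonnegative matrix. It therefore does not increase the largest entrywise ratio between two rows of $E$, or between two columns of $F$. These ratios are at most $1/p$ in $P_0$, and so at most $e^{2\varepsilon_1}/p\le2/p$ in $\bar P_k$. It follows that
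\[
\min(\|\bar E_k\|,\|\bar F_k\|)\le cn\,p^{-n-2}e^{-k/(10n^2)},
\]
which gives \eqref{trunc}.
\end{proof}

\end{document}
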